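\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\co{\colon\thinspace}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{rem*}{Remark}
\newtheorem*{ex*}{Example}

\begin{document}
\title[]{Fibre sums and the number of fibrations of a $4$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine in how many ways a closed $4$-manifold can be a surface bundle over a surface, with fibre and base of genus at least two. Using fibre sums along sections we show that every positive integer occurs as the exact number of fibrations, in combination with every signature divisible by four. We also show that a manifold of Euler characteristic $4d$ has fewer than $11\cdot 4^d$ fibrations. The maximal number of fibrations therefore grows exponentially, which closes the gap between the exponential lower bound and the super-exponential upper bound of Salter.
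\end{abstract}

\section*{Introduction}

A theorem of F.~E.~A.~Johnson \cite{Jo} says that a closed oriented $4$-manifold $E$ is a surface bundle over a surface, with fibre and base of genus at least two, in only a finite number $\Fib(E)$ of ways. Products and the manifolds of Atiyah and Kodaira fibre in two ways, and for a long time no manifold was known to do better. This changed when Salter \cite{Sa} built manifolds with arbitrarily many fibrations. Write $N(d)$ for the maximum of $\Fib(E)$ over all $E$ with $\chi(E)\le 4d$. Salter's examples bound $N(d)$ from below by a constant times $2^{d/6}$. In the other direction he proved that $\chi(E)=4d$ implies $\Fib(E)\le \sigma_0(d)(d+1)^{2d+6}$, where $\sigma_0(d)$ is the number of divisors of $d$. Later Chen \cite{Ch} showed that the Atiyah--Kodaira manifold has exactly two fibrations and that one of Salter's examples has exactly four.

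This work left three questions. Does $\log N(d)$ grow like $d$, like $d\log d$, or at a rate in between? Which integers are values of $\Fib$, and is $3$ among them? And does a manifold with more than two fibrations have signature zero, as Salter's examples do? To our knowledge all three have remained open.

We answer them here. Our tool for constructing examples comes from Klukas' description \cite{Kl} of open books for fibre connected sums, cf.\ also \cite{DK}. Once the locus of such a sum has been isotoped into the position of a section, the sum inherits the fibration, and the new fibre arises from the old one by attaching tubes. We apply this to surfaces that are sections of several fibrations at the same time, and arrange the summands in a cycle. The fibrations of the result are then the solutions of an equation that we can prescribe.

After the preliminaries the paper has two parts, \S\ref{sec:necklace} and \S\ref{sec:upper}, whose proofs do not depend on each other. They establish the following.
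\begin{list}{}{}
\item[I.] For all integers $n\ge1$ and $s$ there is a manifold $E$ with exactly $n$ fibrations and signature $4s$, whose Euler characteristic is at most a universal constant times $1+\log n+|s|$. This is Theorem~\ref{thm:exact}.
\item[II.] If $\chi(E)=4d$, then $\Fib(E)<11\cdot4^d$. This is Theorem~\ref{thm:upper}.
\end{list}
The signature of a surface bundle is divisible by four \cite{Me}, so the first result realises every conceivable pair $(\Fib,\sigma)$. As applications we find that its bound on the Euler characteristic is optimal up to the constant, and that
\[
2^{\lfloor d/2\rfloor-1}\le N(d)<11\cdot 4^d .
\]
We do not determine the precise base of the exponential. The question whether a \emph{complex} surface can have three fibrations, cf.\ \cite{Ca}, is not addressed either.

\subsection*{Attribution}
Sums of surface bundles along sections appear in \cite{EKKOS} and \cite{BM}. The idea of summing copies of a product along graphs, so that each copy offers a choice of two projections, is Salter's \cite{Sa}. His graphs come from a finite group action, and every choice yields a fibration. What is new in \S\ref{sec:necklace} is the use of holonomy of infinite order to select among the choices, and the proof that no further fibrations exist. The second part uses no fibre sums. It starts from the observation, which goes back to Johnson and also underlies Salter's bound, that subgroups of large index separate fibrations. The way in which we count such subgroups is new.

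\section{Preliminaries}

\subsection{Fibrations}
All manifolds are smooth. Let $E$ be a closed, connected, oriented $4$-manifold. A \textbf{fibration} of $E$ is a smooth fibre bundle $p\co E\to B$ whose fibre and base are closed, connected, orientable surfaces of genus at least two. If these genera are $g$ and $h$ respectively, then
\[
\chi(E)=4(g-1)(h-1).
\]
The fundamental group of the fibre injects into $\pi_1E$ with image $\ker p_*$, which we call the \textbf{fibre group} of $p$. As in \cite{Sa,Ch} we identify two fibrations if they have the same fibre group, and $\Fib(E)$ denotes the number of fibre groups in $\pi_1E$.

\subsection{Surface groups}
By a \textbf{surface group} we mean the fundamental group of a closed orientable surface of genus at least two. The following properties are classical.
\begin{list}{}{}
\item[(S1)] A surface group is torsion-free. The centraliser of an element $x\neq1$ is infinite cyclic and equals the centraliser of $x^r$ for each $r\ne0$. In particular there is no subgroup $\Z^2$.
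\item[(S2)] A subgroup of finite index $k$ in a surface group of genus $h$ is a surface group of genus $k(h-1)+1$. Subgroups of infinite index are free. Hence a subgroup has finite index if and only if it is a surface group.
\item[(S3)] A finitely generated normal subgroup is trivial or of finite index. In particular a cyclic normal subgroup is trivial.
\item[(S4)] A surjection between surface groups of the same genus is an isomorphism.
\end{list}
We also use that maps from a connected manifold to an aspherical surface are classified up to homotopy by conjugacy classes of homomorphisms of fundamental groups.

\subsection{Cyclic fibre sums}
\label{sec:sum}
Fix a closed, connected, oriented surface $B$ of genus $h\ge2$. A \textbf{bead} is a triple $(P,a,b)$ consisting of a closed, connected, oriented $4$-manifold $P$ and two embeddings $a,b\co B\to P$ with disjoint images. We fix disjoint closed tubular neighbourhoods $\nu(a)$ and $\nu(b)$ and write $\pr$ for their projections to $B$. The complement of their interiors is denoted by $P^\circ$, and the self-intersection numbers of the two surfaces by $a^2$ and $b^2$.

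Let $(P_i,a_i,b_i)$, $i=1,\dots,r$, be beads, where $r\geq 2$ and indices are read modulo $r$. Assume that $b_i^2+a_{i+1}^2=0$ for all $i$. Then there is an orientation-reversing isomorphism of circle bundles $\partial\nu(b_i)\to\partial\nu(a_{i+1})$ covering $\id_B$. Gluing the $P_i^\circ$ along such isomorphisms produces a closed oriented manifold $E$, which we call a \textbf{necklace}. The $r$ circle bundles along which we glued are its \textbf{necks}. The signatures of $\nu(b_i)$ and $\nu(a_{i+1})$ cancel, so Novikov additivity gives
\begin{equation}
\label{eqn:signature}
\sigma(E)=\sigma(P_1)+\dots+\sigma(P_r).
\end{equation}

\section{Necklaces with a prescribed number of fibrations}
\label{sec:necklace}

We first explain how fibrations of the beads combine to a fibration of a necklace. Then we introduce beads for which every fibration of the necklace arises in this way.

\begin{defn}
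A \textbf{projection} of a bead $(P,a,b)$ is a fibration $p\co P\to B$ such that $p\circ a=\id_B$ and $\theta=p\circ b$ is a diffeomorphism. We call $\theta$ the \textbf{holonomy} of $p$.
\end{defn}

A bead may have several projections, whereas its tubular neighbourhoods have been fixed once and for all. The next lemma shows that this does no harm.

\begin{lem}
\label{lem:adapt}
Let $p$ be a projection of $(P,a,b)$ with holonomy $\theta$. There is a diffeomorphism $\Phi$ of $P$, isotopic to the identity, such that $p\circ\Phi$ equals $\pr$ on $\nu(a)$ and $\theta\circ\pr$ on $\nu(b)$. The same holds for slightly larger tubular neighbourhoods.
\end{lem}

\begin{proof}
The surface $a(B)\cup b(B)$ is transverse to the fibres of $p$, so its normal bundle is identified with the restriction of $\ker dp$. The fibrewise exponential map of a Riemannian metric gives a tubular neighbourhood whose discs lie in fibres of $p$. On it $p$ has the required form. By the uniqueness of tubular neighbourhoods there is an ambient isotopy, fixing $a(B)\cup b(B)$ pointwise, which carries the given neighbourhoods disc by disc to this one. Let $\Phi$ be its time-one map.
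\end{proof}

\begin{prop}
\label{prop:glue}
Let $E$ be a necklace as in \S\ref{sec:sum}. For each $i$ let $p_i$ be a projection of the $i$th bead, with holonomy $\theta_i$ and fibre genus $g_i$. If
\begin{equation}
\label{eqn:closing}
\theta_1\circ\dots\circ\theta_r=\id_B,
\end{equation}
then $E$ has a fibration $p\co E\to B$ whose restriction to $P_i^\circ$ is homotopic to $\theta_1\circ\dots\circ\theta_{i-1}\circ p_i$. Its fibre has genus $1+g_1+\dots+g_r$ and meets each neck in one fibre of that circle bundle.
\end{prop}

\begin{proof}
Choose $\Phi_i$ as in Lemma~\ref{lem:adapt} and set $p=\theta_1\circ\dots\circ\theta_{i-1}\circ p_i\circ\Phi_i$ on $P_i^\circ$. On a collar of the neck between the beads $i$ and $i+1$ both definitions give $\theta_1\circ\dots\circ\theta_i\circ\pr$. For $i=r$ this is where (\ref{eqn:closing}) is used. So $p$ is a smooth submersion of a closed manifold, hence a fibre bundle. Its fibre is obtained by removing two discs from a fibre of each $p_i$ and joining the resulting surfaces in a cycle. It is connected and has Euler characteristic $-2(g_1+\dots+g_r)$.
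\end{proof}

From here on we have to deal with an arbitrary fibration of $E$, whose base and fibre are unknown. We begin by locating the necks with respect to it.

\begin{lem}
\label{lem:neck}
Let $E$ be a necklace that has a fibration $p$ as in Proposition~\ref{prop:glue} and a neck with non-zero Euler number. Let $q\co E\to B'$ be any fibration, with fibre group $L$. Then for each neck $N$ the group $\pi_1N$ injects into $\pi_1E$, and
\[
L\cap\pi_1N=\langle c\rangle,
\]
where $c$ is the class of the circle fibre of $N$.
\end{lem}

\begin{proof}
Let $K$ be the fibre group of $p$. The circle fibre of $N$ is a non-separating curve in the fibre of $p$, so $c$ has infinite order in $K$. Comparing the homotopy sequences of $N\to B$ and $E\to B$ we see that $\pi_1N$ injects. The element $c$ is central in $\pi_1N$.

We claim that $c\in L$. Suppose that $q_*(c)\neq1$. By (S1) the group $q_*(\pi_1N)$ is then infinite cyclic. If $N$ has non-zero Euler number, this is impossible, because $c$ has finite order in $H_1(N)$. So the claim holds for such necks. Since there is at least one of them, we also learn that $L\cap K\ne1$.

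Now let $N$ have Euler number zero, and put $M=L\cap\pi_1N$. Since $q_*(\pi_1N)$ is infinite cyclic and $q_*(c)\ne1$, we have $M\cap\langle c\rangle=1$, and $M\langle c\rangle$ has finite index in $\pi_1N$. Thus $M$ is isomorphic to a subgroup of finite index in $\pi_1N/\langle c\rangle\cong\pi_1B$. By (S2) it has finite index in $L$. It follows that every element of $L\cap K$ has a non-zero power commuting with $c$. By (S1), applied to $K$, the group $L\cap K$ lies in the cyclic centraliser of $c$ in $K$. But it is a non-trivial normal subgroup of $K$, in contradiction to (S3). This proves the claim.

Finally, an element of $L\cap\pi_1N$ outside $\langle c\rangle$ would have infinite order in $\pi_1N/\langle c\rangle$. Together with $c$ it would generate a subgroup $\Z^2$ of $L$, which (S1) forbids.
\end{proof}

We now describe our beads. For a smooth map $\varphi\co B\to B$ let $\Gamma_\varphi\co B\to B\times B$ denote the embedding $x\mapsto(x,\varphi(x))$, and write $\Delta=\Gamma_{\id}$. For the product orientation we have
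\[
\Gamma_\varphi^2=(2-2h)\deg\varphi .
\]
The images of $\Gamma_\varphi$ and $\Delta$ are disjoint if $\varphi$ has no fixed points. Three ingredients are needed.

The first is a bundle $Z\to B$. Let $\Mod_g$ be the mapping class group of the closed surface of genus $g$, and $\Mod_g^1$ that of the surface with one boundary component. By Meyer \cite{Me} the signature of surface bundles defines a homomorphism $H_2(\Mod_g;\Z)\to\Z$ with image $4\Z$ for $g\geq3$. By Harer \cite{Ha} the map $H_2(\Mod_g^1;\Z)\to H_2(\Mod_g;\Z)$ is onto for large $g$. Fix such a genus $g_0$, and represent a class of signature $4$ by a homomorphism from the fundamental group of a closed oriented surface to $\Mod^1_{g_0}$. We may add a handle to this surface, sending one of its two generators to any given mapping class and the other to $1$. This does not change the homology class. So we can assume that the homomorphism is onto and that the genus $h$ of the surface satisfies $h\ge4$ and $h\equiv1\bmod 3$. Until the end of the proof of Theorem~\ref{thm:exact} we take $B$ to be this surface.

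Gluing $B\times D^2$ to the associated bundle with trivialised boundary, we obtain a fibration $Z\to B$ with fibre genus $g_0$ and $\sigma(Z)=4$. It has two disjoint sections $z,z'$ of self-intersection zero. Its monodromy is onto $\Mod_{g_0}$, so no non-zero class in the first rational cohomology of the fibre is invariant.

The second ingredient is a smooth map $f\co B\to B$ without fixed points whose image is a circle. Retract $B$ onto a non-separating curve and then rotate that curve by half a turn. Note that $\deg f=0$ and that $f$ is not $\pi_1$-injective.

The third is a diffeomorphism $\tau$ of $B$. Since $h\equiv1\bmod3$, we can write $B$ as a regular threefold cover of a surface of genus at least two, in such a way that some non-separating annulus lifts to three disjoint annuli. Let $\rho$ generate the deck group, and let $T$ be the lift of a right-handed Dehn twist in that annulus which is supported in the three annuli. Then $T$ commutes with $\rho$, and we set $\tau=\rho\circ T$. This map has the following properties:
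\begin{list}{$\bullet$}{}
\item If $3\nmid w$, then $\tau^w=\rho^wT^w$ has no fixed points. Indeed, it moves each annulus to a different one and agrees with $\rho^w$ elsewhere.
\item No non-zero power of $\tau$ is homotopic to the identity, because $\tau^3=T^3$ is a product of right-handed twists along disjoint essential curves.
\end{list}

\begin{defn}
\label{def:standard}
The \textbf{standard beads} are the following ones, with either orientation. Each comes with a list of \textbf{standard projections}. Here $\pr_1,\pr_2$ denote the projections of $B\times B$ to its factors, and $w,j$ are integers with $3\nmid w$.
\begin{center}
\begin{tabular}{lll}
bead & standard projections & holonomies\\ \hline
$S_w=(B\times B,\ \Delta,\ \Gamma_{\tau^w})$ & $\pr_1,\ \pr_2$ & $\id,\ \tau^w$\\
$W=(B\times B,\ \Delta,\ \Gamma_f)$ & $\pr_1$ & $\id$\\
$W_j=(B\times B,\ \Gamma_f,\ \Delta\circ\tau^{-j})$ & $\pr_1$ & $\tau^{-j}$\\
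$(Z,z,z')$ & $Z\to B$ & $\id$
\end{tabular}
\end{center}
\end{defn}

\begin{lem}
\label{lem:bead}
Let $(P,a,b)$ be a standard bead and $B'$ a closed orientable surface of genus at least two. Let $q\co P\to B'$ be a map such that $q\circ a$ and $q\circ b$ are $\pi_1$-injective. Then $q\simeq q\circ a\circ p$ for a standard projection $p$.
\end{lem}

\begin{proof}
It suffices to show that $q\simeq v\circ p$ for some standard projection $p$ and some map $v\co B\to B'$, since $p\circ a=\id$ then gives $v\simeq q\circ a$. The group $\Lambda=q_*(\pi_1P)$ contains a surface group, so it is a surface group itself by (S2).

Suppose that $P=B\times B$. The images in $\Lambda$ of the two factors of $\pi_1P$ commute. If both were non-trivial, they would lie in a common cyclic group by (S1), and $\Lambda$ would be cyclic. So $q$ factors up to homotopy through $\pr_1$ or $\pr_2$. For the bead $S_w$ we are done. For $W$ and $W_j$ the second case cannot occur, since $\pr_2\circ\Gamma_f=f$ is not $\pi_1$-injective.

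Suppose that $P=Z$. The image of the fibre group is finitely generated and normal in $\Lambda$. If it had finite index, a non-zero class in $H^1(\Lambda;\Q)$ would pull back to a class on $Z$ with non-zero restriction to the fibre. This restriction would be invariant under the monodromy, which is impossible. By (S3) the image is trivial, so $q$ factors up to homotopy through $Z\to B$.
\end{proof}

\begin{thm}
\label{thm:exact}
There is a constant $C$ with the following property. For all integers $n\ge1$ and $s$ there is a closed oriented $4$-manifold $E$ with
\[
\Fib(E)=n,\qquad \sigma(E)=4s,\qquad \chi(E)\le C\,(1+\log n+|s|).
\]
\end{thm}

\begin{proof}
Let $m$ be the least positive integer with $2^m\ge n$, and put $w_i=w_{m+i}=2^{i-1}$ for $i=1,\dots,m$. None of these numbers is divisible by $3$. We form the necklace $E$ from the standard beads
\[
S_{w_1},\ \dots,\ S_{w_{2m}},\ W,\ \underbrace{Z,\ \dots,\ Z}_{|s|},\ W_{n-1}
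\]
in this cyclic order. Give $S_{w_i}$ the product orientation for odd $i$ and the opposite one for even $i$. Give $W$ the product orientation and $W_{n-1}$ the opposite one. Orient the copies of $Z$ so that their signature has the sign of $s$. With $e=2-2h$ the pairs $(a_i^2,b_i^2)$ then read
\[
(e,e),\ (-e,-e),\ \dots,\ (-e,-e),\ (e,0),\ (0,0),\ \dots,\ (0,0),\ (0,-e).
\]
So the necklace is defined, and $\sigma(E)=4s$ by (\ref{eqn:signature}). As before we denote its beads by $(P_i,a_i,b_i)$, $i=1,\dots,r$.

A choice of a standard projection on each bead is the same as a vector $x\in\{0,1\}^{2m}$, where $x_i=0$ selects $\pr_1$ and $x_i=1$ selects $\pr_2$ on $S_{w_i}$. The product of the holonomies is $\tau^{\ell(x)}$, where
\[
\ell(x)=\sum_{i=1}^{2m}w_ix_i-(n-1).
\]
The two halves of $x$ are the binary expansions of integers $X,Y\in[0,2^m-1]$, and $\ell(x)=0$ means $X+Y=n-1$. Since $n\le2^m$, this equation has exactly $n$ solutions. For each of them Proposition~\ref{prop:glue} provides a fibration $p_x\co E\to B$, whose fibre group we call $K_x$. The formula for the genus of the fibre gives
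\[
\chi(E)=4(h-1)\big((2m+2)h+|s|\,g_0\big).
\]
As $h$ and $g_0$ do not depend on $n$ and $s$, this is the asserted bound.

The groups $K_x$ are pairwise distinct. Indeed, suppose that $x_i=0$ and $x_i'=1$. The map $\pi_1P_i^\circ\to\pi_1P_i=\pi_1B\times\pi_1B$ is onto. The kernels of $p_x$ and $p_{x'}$ on $\pi_1P_i^\circ$ are the preimages of the second and of the first factor respectively, so they differ.

It remains to show that the fibre group $L$ of an arbitrary fibration $q\co E\to B'$ is one of the $K_x$. Lemma~\ref{lem:neck} applies, since $n\ge1$ and $e\neq0$. In particular $q_*$ kills the meridians of $a_i(B)$ and $b_i(B)$. These normally generate the kernel of the surjection $\pi_1P_i^\circ\to\pi_1P_i$. So there are maps $q_i\co P_i\to B'$ whose restrictions to $P_i^\circ$ are homotopic to $q$. Set $v_i=q_i\circ a_i$. On the neck $N$ between the beads $i$ and $i+1$ we have
\[
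q_i\circ b_i\circ\pr\ \simeq\ q|_N\ \simeq\ v_{i+1}\circ\pr .
\]
The homomorphism $\pr_*\co\pi_1N\to\pi_1B$ is onto, and by Lemma~\ref{lem:neck} it has the same kernel as $(q|_N)_*$. Hence $q_i\circ b_i\simeq v_{i+1}$, and this map is $\pi_1$-injective.

By Lemma~\ref{lem:bead} there are standard projections $p_i$ with $q_i\simeq v_i\circ p_i$. Let $x$ be the corresponding vector and $\theta_i$ the holonomy of $p_i$. Then $v_{i+1}\simeq v_i\circ\theta_i$, and going once around the necklace we obtain
\[
v_1\simeq v_1\circ\tau^{\ell(x)}.
\]
Use $v_1$ to identify $\pi_1B$ with a subgroup of $\pi_1B'$. It has finite index by (S2). The last homotopy says that an automorphism of $\pi_1B$ induced by $\tau^{\ell(x)}$ is conjugation by an element $\gamma\in\pi_1B'$. Some positive power of $\gamma$ lies in $\pi_1B$, so the same power of $\tau^{\ell(x)}$ is homotopic to the identity. This forces $\ell(x)=0$.

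Thus $p_x$ is defined, and we compare it with $q$. Its fibre is a cycle of connected surfaces $F_i\subset P_i^\circ$. On $P_i^\circ$ the map $q$ is homotopic to $v_i\circ p_i$, and $p_i$ is null-homotopic on $F_i$. So $q_*$ kills each $\pi_1F_i$. The quotient of $K_x$ by the normal closure of these groups is the fundamental group of a circle. Therefore $q_*(K_x)$ is cyclic. It is also normal in $\pi_1B'$, hence trivial by (S3), and so $K_x\subset L$. Finally, for any neck $N$ the group $\pi_1N$ surjects onto $\pi_1E/K_x$. With Lemma~\ref{lem:neck} we conclude that
\[
L=K_x\cdot(L\cap\pi_1N)=K_x\cdot\langle c\rangle=K_x. \qedhere
\]
\end{proof}

\begin{ex*}
For $n=3$ and $s=1$ the necklace has the seven beads $S_1$, $S_2$, $S_1$, $S_2$, $W$, $Z$, $W_2$, and the equation is $x_1+2x_2+x_3+2x_4=2$. Its solutions are $(1,0,1,0)$, $(0,1,0,0)$ and $(0,0,0,1)$. We obtain a manifold of signature $4$ with exactly three fibrations.
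\end{ex*}

\begin{rem*}
It is essential that $\tau$ has infinite order. If we used $\rho$ in its place, a vector $x$ with $3\nmid\ell(x)$ would still define a fibration, namely over $B/\langle\rho\rangle$.
\end{rem*}

\subsection{Applications}
We draw two consequences. In both the construction above supplies one inequality and Theorem~\ref{thm:upper} of the next section supplies the opposite one.

\subsubsection{The growth of $N(d)$}
Now let $B$ have genus two, and let $\iota$ be the deck transformation of the orientation cover $B\to\#^3\mathbb{RP}^2$. It is an orientation-reversing involution without fixed points. With the product orientation the bead $(B\times B,\Delta,\Gamma_\iota)$ has $a^2=-2$ and $b^2=2$, so any number $k\ge2$ of copies form a necklace $E$. The two projections of the bead have holonomies $\id$ and $\iota$. By Proposition~\ref{prop:glue} we get a fibration with fibre genus $2k+1$ whenever we choose $\pr_2$ on an even number of beads. These $2^{k-1}$ fibrations are distinct, by the argument used for the groups $K_x$, and $\chi(E)=8k$. Taking $k=\lfloor d/2\rfloor$ we obtain
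\[
2^{\lfloor d/2\rfloor-1}\le N(d)<11\cdot4^d,
\]
where the first inequality is trivial for $d\le3$. In particular $\log N(d)$ lies between two positive multiples of $d$ for large $d$.

\subsubsection{The smallest manifold with given invariants}
Let $E$ satisfy $\Fib(E)=n\ge1$ and $\sigma(E)=4s$. Theorem~\ref{thm:upper} gives $\chi(E)>2\log_2(n/11)$. Kotschick \cite{Ko} proved that $2|\sigma|\le\chi$ for every aspherical surface bundle over a surface, so $\chi(E)\ge8|s|$. Also $\chi(E)\ge4$. Together with Theorem~\ref{thm:exact} this shows that the least Euler characteristic of such a manifold lies between two universal positive multiples of $1+\log n+|s|$.

\section{An exponential upper bound}
\label{sec:upper}

In this section we ask how many fibre groups with given fibre genus $g$ and base genus $h$ fit into $\pi=\pi_1E$. Denote the set of these groups by $\mathcal K$. A subgroup of sufficiently large index contains at most one of them, so we may try to count such subgroups instead. Using cyclic covers of large degree leads to a bound of the type $g^{cg}$. So does a naive count of towers of double covers, since each of roughly $\log g$ steps offers exponentially many choices. We will restrict the choices so that a step only costs as much as the \emph{increase} of the first Betti number mod $2$ in the step before. The costs then telescope.

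\subsection{Towers of double covers}
For a finitely generated group $G$ write $H(G)=\Hom(G,\F_2)=H^1(G;\F_2)$. If $K$ is normal in $G$, we regard $H(G/K)$ as the subspace of $H(G)$ of homomorphisms vanishing on $K$.

\begin{lem}
\label{lem:separate}
If $K,K'\in\mathcal K$ are distinct, then $KK'$ has finite index in $\pi$.
\end{lem}

\begin{proof}
The image of $K'$ in the surface group $\pi/K$ is finitely generated and normal. If it were trivial, we would get a surjection $\pi/K'\to\pi/K$, and (S4) would give $K=K'$. So it has finite index by (S3).
\end{proof}

\begin{lem}
\label{lem:double}
Let $G$ be finitely generated, and let $w\in H(G)$ be a non-zero class with $w\cup w=0$. Put $G'=\ker w$, and let $t$ be the involution of $H(G')$ induced by conjugation with an element of $G\setminus G'$. Then
\[
\dim\,(1+t)H(G')=\dim H(G')-\dim H(G).
\]
\end{lem}

\begin{proof}
The five-term exact sequence of the extension $1\to G'\to G\to\Z/2\to1$ is
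\[
0\to H(\Z/2)\to H(G)\to H(G')^t\to H^2(\Z/2;\F_2)\to H^2(G;\F_2).
\]
Both cohomology groups of $\Z/2$ are one-dimensional. The last map sends the generator to $w\cup w=0$. Hence $\dim H(G')^t=\dim H(G)$, and $H(G')^t$ is the kernel of $1+t$.
\end{proof}

\begin{defn}
A \textbf{tower} of height $n$ is a chain $\pi=\pi^0\supset\pi^1\supset\dots\supset\pi^n$ in which $\pi^{k+1}$ is the kernel of a non-zero element $w_k$ of the vector space $U_k$ defined by
\[
U_0=H(\pi),\qquad U_k=(1+t_k)H(\pi^k)\quad\text{for }k\ge1.
\]
Here $t_k$ is the involution of $H(\pi^k)$ given by the action of $\pi^{k-1}/\pi^k$. For $K\in\mathcal K$ we speak of a \textbf{$K$-tower} if each $w_k$ lies in the subspace $V_k\subset U_k$ defined by
\[
V_0=H(\pi/K),\qquad V_k=(1+t_k)H(\pi^k/K)\quad\text{for }k\ge1.
\]
\end{defn}

In a $K$-tower $w_k$ vanishes on $K$. So $K\subset\pi^{k+1}$, and $V_{k+1}$ is indeed defined. The spaces $U_k$ and $V_k$ depend only on the part of the tower up to $\pi^k$, and distinct elements of $U_k$ have distinct kernels.

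\begin{lem}
\label{lem:cost}
For each $K$-tower of height $n\ge1$ we have $\dim V_0=2h$, $\dim V_k=2^k(h-1)$ for $1\le k\le n$, and
\[
\prod_{k=0}^{n-1}\frac{|U_k|-1}{|V_k|-1}\le 2^{2g+1}.
\]
\end{lem}

\begin{proof}
By (S2) the quotient $\pi^k/K$ is a surface group of genus $2^k(h-1)+1$. On a closed orientable surface the square of each class in $H^1(\,\cdot\,;\F_2)$ vanishes. Hence $w_k\cup w_k=0$, both in $\pi^k/K$ and, by pulling back, in $\pi^k$. For $k\geq1$ Lemma~\ref{lem:double} now gives
\begin{align*}
\dim U_k&=\dim H(\pi^k)-\dim H(\pi^{k-1}),\\
\dim V_k&=\dim H(\pi^k/K)-\dim H(\pi^{k-1}/K)=2^k(h-1).
\end{align*}
It follows that
\[
\prod_{k=0}^{n-1}\frac{|U_k|}{|V_k|}=\frac{|H(\pi^{n-1})|}{|H(\pi^{n-1}/K)|}\le|H(K)|=2^{2g},
\]
because $H(\pi^{n-1}/K)$ is the kernel of the restriction $H(\pi^{n-1})\to H(K)$. Moreover $h\ge2$ implies
\[
\prod_{k=0}^{n-1}\Big(1-\frac1{|V_k|}\Big)\ge1-\frac1{16}-\sum_{k\ge1}2^{-2^k}>\frac12 .
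\]
The claim follows from these two estimates and
\[
\frac{|U_k|-1}{|V_k|-1}\le\frac{|U_k|}{|V_k|}\Big(1-\frac1{|V_k|}\Big)^{-1}. \qedhere
\]
\end{proof}

\subsection{Counting the fibre groups}
To a tower $\mathcal T$ of height $n$ we assign the weight $\mu(\mathcal T)$ below. If it is a $K$-tower, we also assign to it the weight $\mu_K(\mathcal T)$:
\[
\mu(\mathcal T)=\prod_{k=0}^{n-1}\frac1{|U_k|-1},\qquad \mu_K(\mathcal T)=\prod_{k=0}^{n-1}\frac1{|V_k|-1}.
\]
A tower of height $k$ has exactly $|U_k|-1$ extensions to height $k+1$, a number that may be zero. By induction on $n$, the weights $\mu$ of all towers of height $n$ add up to at most $1$. A $K$-tower of height $k$ has exactly $|V_k|-1$ extensions to a $K$-tower, and this number is positive by Lemma~\ref{lem:cost}. So for fixed $K$ the weights $\mu_K$ of all $K$-towers of height $n$ add up to exactly $1$.

\begin{thm}
\label{thm:upper}
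A closed oriented $4$-manifold $E$ has at most $2^{2g+1}$ fibrations with fibre genus $g$. If $\chi(E)=4d>0$, then
\[
\Fib(E)<11\cdot4^d .
\]
\end{thm}

\begin{proof}
The fibre genus $g$ and the Euler characteristic determine the base genus $h$, so we have to bound $|\mathcal K|$. Let $\mathcal K_0\subset\mathcal K$ be a finite subset. By Lemma~\ref{lem:separate} we can choose $n\geq1$ such that $2^n>[\pi:KK']$ for all distinct $K,K'\in\mathcal K_0$. The last group of a tower of height $n$ has index $2^n$, so it cannot contain both $K$ and $K'$. Hence a tower of height $n$ is a $K$-tower for at most one $K\in\mathcal K_0$. Lemma~\ref{lem:cost} says that $\mu_K\le2^{2g+1}\mu$ on $K$-towers. Summing over towers of height $n$ we find
\[
|\mathcal K_0|=\sum_{K\in\mathcal K_0}\ \sum_{K\text{-towers }\mathcal T}\mu_K(\mathcal T)\le2^{2g+1}\sum_{\text{towers }\mathcal T}\mu(\mathcal T)\le2^{2g+1}.
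\]
This proves the first statement. For the second, $(g-1)(h-1)=d$ implies $2\le g\le d+1$, and therefore
\[
\Fib(E)\le\sum_{g=2}^{d+1}2^{2g+1}<\frac{32}{3}\cdot4^d<11\cdot4^d. \qedhere
\]
\end{proof}

\end{document}
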